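\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\deq}{\coloneqq}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\KL}{\mathsf{KL}}
\newcommand{\weak}{\mathcal E_{\rm weak}}
\newcommand{\strong}{\mathcal E_{\rm strong}}
\newcommand{\weakb}{\bar{\mathcal E}_{\rm weak}}
\newcommand{\strongb}{\bar{\mathcal E}_{\rm strong}}

\title{Local Error Analysis in KL Divergence:\\ A Short Proof by Backward Induction}
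\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local error framework of Altschuler and Chewi bounds the Kullback--Leibler (KL) divergence between two Markov chains in terms of one-step weak and strong errors. Its proof builds an auxiliary process, tracks that process with a shifted chain rule, and then approximately solves a control problem, in several phases and separately for contractive and non-contractive kernels. We give a short proof of the full theorem which needs none of these steps. It is a single induction on a pointwise inequality between two functions, and it treats all regimes at once. The only fact it uses about the KL divergence is the Donsker--Varadhan formula. The constants are explicit, and no upper bound on the Lipschitz parameter is required.
\end{abstract}

\section{Introduction}\label{sec:intro}

Why should one-step estimates for two Markov kernels $\hat P$ and $P$ control the divergence
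\begin{align}\label{eq:problem}
    \KL(\mu \hat P^N \mmid \nu P^N)
\end{align}
after many steps? In the typical situation, $P$ runs a diffusion for a short time and $\hat P$ is a numerical scheme for it. If KL is replaced by the Wasserstein distance $W_2$, the answer is classical and brief: expand a square, and induct~\cite{MT21}. For~\eqref{eq:problem} itself, an answer was given by Altschuler and Chewi~\cite{AC24}, who used it to obtain KL guarantees for the randomized midpoint method, with or without log-concavity. Their argument is considerably longer than its Wasserstein counterpart. The purpose of this paper is to show that the KL theorem also follows from a brief induction.

\subsection{The KL local error theorem}

We begin with the statement. Write $\bar N \deq N \wedge \frac{1}{(1-L)_+}$, so that $\bar N = N$ when $L \ge 1$.

\begin{theorem}[{KL local error framework; \cite[Theorem 1.2]{AC24} with explicit constants}]\label{thm:main}
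Fix Markov kernels $\hat P$, $P$ on $\R^d$, constants $L \ge 1/2$ and $\gamma, c, c' \ge 0$, and measurable functions $\weak, \strong, b : \R^d \to [0,\infty)$. Suppose that each pair $x,y \in \R^d$ admits a coupling $(\hat X, X, Y)$ of $\delta_x \hat P$, $\delta_x P$, $\delta_y P$ for which the following hold.
\begin{enumerate}
    \item \underline{Strong error.} $\norm{\hat X - X}_{L^2} \le \strong(x)$.
    \item \underline{Weak error.} $\norm{\E[\hat X - X]} \le \weak(x)$.
    \item \underline{$W_2$-Lipschitz.} $\norm{X-Y}_{L^2} \le L\,\norm{x-y}$.
    \item \underline{Coupling.} $\norm{(X-Y) - (x-y)}_{L^2} \le \gamma\,\norm{x-y}$.
    \item \underline{Regularity.} $\KL(\delta_x P \mmid \delta_y P) \le c\,\norm{x-y}^2$.
    \item \underline{Cross-regularity.} $\KL(\delta_x \hat P \mmid \delta_y P) \le c'\,\norm{x-y}^2 + b(x)^2$.
\end{enumerate}
Then, for every $N \ge 1$ and all probability measures $\mu$, $\nu$,
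\begin{align}\label{eq:main}
\begin{aligned}
    \KL(\mu \hat P^N \mmid \nu P^N)
    \le 4\,(c \vee c')\,\Bigl[\,&\frac{L^{-1}-1}{L^{-N}-1}\,W_2^2(\mu,\nu)
    + 3\,\bigl((L-1)_+\,N + \log \bar N\bigr)\,\strongb^2 \\
    &\quad + 16\,\bar N\,(\weakb + \gamma \strongb)^2\Bigr] + \bar b^2\,.
\end{aligned}
\end{align}
Here $\bar\phi \deq \max_{0 \le n < N} \norm{\phi}_{L^2(\mu \hat P^n)}$ for $\phi \in \{\weak, \strong, b\}$, and the fraction means $1/N$ if $L = 1$.
\end{theorem}

\paragraph*{Comparison with the original statement.}
In~\cite{AC24}, the theorem is stated for $1/2 \le L \le 2$ and up to a universal constant, with prefactor $c+c'$ and with $(L-1)\,N \vee \log \bar N$ as the coefficient of $\strongb^2$. That statement follows from~\eqref{eq:main}, because $(L-1)_+\,N + \log \bar N \le 2\,((L-1)\,N \vee \log \bar N)$. The two variants of the theorem mentioned in~\cite{AC24} also follow from our argument, one of them in a sharper form; see \S\ref{ssec:variants}.

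\subsection{Techniques}

The proof in~\cite[\S3 and \S B.2]{AC24} runs forward in time. It constructs a third process which starts at $\nu$, is repeatedly pulled toward the $\hat P$-chain along optimal couplings, and ends at $\mu \hat P^N$. The shifted chain rule bounds~\eqref{eq:problem} by the total cost of the pulls. Most of the work lies in choosing their sizes~\cite[Lemma B.6]{AC24}. Four schedules are used (an early and a late one, for each of $L \le 1$ and $L > 1$); the resulting distance recursions are unrolled and summed, and the estimates are joined at a switching time. Two observations let us avoid this.

\paragraph*{Cross-regularity propagates.}
For point masses $\mu$, $\nu$, the conclusion of the theorem has the same shape as the cross-regularity assumption: a multiple of $\norm{x-y}^2$, plus a function of $x$. We therefore take this shape as an induction hypothesis, and add each new step at the \emph{beginning} of the two chains. In terms of a test function $f$, the hypothesis reads
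\begin{align}\label{eq:invariant}
    \hat P^k f(x) \le \log P^k e^f(y) + \frac{C}{T_k}\,\norm{x-y}^2 + R_k(x) \qquad \text{for all } x,y \in \R^d\,.
\end{align}
The new step always starts from two deterministic points, so the assumptions apply to it verbatim. We pick one point $z$ between $x$ and $y$, pass from $x$ to $z$ by coupling, and pass from $z$ to $y$ by regularity. No process is constructed, and no distance is tracked over time.

\paragraph*{The statement supplies the weights.}
It suffices to take $1/T_k$ to be the coefficient of $W_2^2$ in~\eqref{eq:main} for $N=k$. In the absence of local errors, one step would turn the denominator $T_k$ into $4 + L^{-2}\,T_k$. This exceeds the required value $T_{k+1}$ by at least $1 + L^{-(k+1)}$, and the surplus absorbs the weak error by the Cauchy--Schwarz inequality. The summand $1$ makes the accumulated weak error at most linear in $N$, and the summand $L^{-(k+1)}$ keeps it bounded when $L < 1$. Hence one calculation covers every $L$ and every $k$.

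\subsection{Related work}

The closest work is~\cite{AC24}, to which the theorem is due. Our point $z$ plays the role of their shift, an idea developed in~\cite{AC23} from the coupling of Arnaudon, Thalmaier, and Wang~\cite{ATW06}. Induction on the horizon also appears in~\cite[\S3.1.3 and \S B.1]{AC24}, where it solves the scalar control problem for a simplified framework without weak error. Later extensions and relatives of the framework~\cite{ACZ25,LN26,Ped26,ZDLG26} build on the forward, shifted-process argument.

The dual viewpoint is classical for a single semigroup. When $\hat P = P$ and $R_k = 0$, the bound~\eqref{eq:invariant} is a log-Harnack inequality; see~\cite[\S6]{AC23} for its equivalence with a KL bound. For diffusions, such inequalities can be proved by differentiating $s \mapsto P_s \log P_{t-s} e^f$ along a path between the two points~\cite{BGL01,RW10}, and our induction can be viewed as a discrete, two-kernel analog of that interpolation. Averaging a two-point inequality over a coupling is the mechanism that links Wasserstein contraction to commutation with the Hopf--Lax semigroup~\cite{Kuw10,BGL15}. Entropy bounds between two different diffusions were obtained by Ren and Wang~\cite{RW23} through an intermediate process, and propagating a test function backward is standard in the study of weak error~\cite{TT90}.

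What we add is the inductive step for~\eqref{eq:invariant} in the presence of weak and strong errors (Lemma~\ref{lem:step}), together with the choice of weights that makes it uniform in $L$. We are not aware of an earlier proof of Theorem~\ref{thm:main} along these lines.

\section{Preliminaries}\label{sec:prelim}

All functions are Borel measurable. A kernel $Q$ acts on bounded or non-negative functions by $Qf(x) \deq \int f\,\D(\delta_x Q)$. The quantity $W_2^2(\mu,\nu) \in [0,\infty]$ is the infimum of $\E\norm{U-V}^2$ over couplings of $U \sim \mu$ and $V \sim \nu$. We quote one textbook result.

\begin{prop}[{Donsker--Varadhan formula; see~\cite[Lemma 1.4.3]{DE97}}]\label{prop:dv}
For probability measures $\rho$, $\sigma$ on $\R^d$, the following identity holds in $[0,\infty]$:
\begin{align*}
    \KL(\rho \mmid \sigma) = \sup_{f : \R^d \to \R \text{ bounded}} \Bigl\{\int f\,\D\rho - \log \int e^f\,\D\sigma\Bigr\}\,.
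\end{align*}
\end{prop}

From now on, the assumptions of Theorem~\ref{thm:main} are in force. By Proposition~\ref{prop:dv}, regularity and cross-regularity imply that, for all bounded $f$ and all $x,y \in \R^d$,
\begin{align}
    Pf(x) &\le \log Pe^f(y) + c\,\norm{x-y}^2\,, \label{eq:reg}\\
    \hat Pf(x) &\le \log Pe^f(y) + c'\,\norm{x-y}^2 + b(x)^2\,. \label{eq:cross}
\end{align}
The other four assumptions enter through the usual one-step estimate of mean-square analysis, which is also used in~\cite{AC24}. We include its proof. Set
\begin{align*}
    a \deq L^{-2}\,(\weak + \gamma \strong)\,.
\end{align*}

\begin{lemma}[One-step mean-square bound]\label{lem:ms}
For all $x,y \in \R^d$, the coupling in Theorem~\ref{thm:main} satisfies
\begin{align*}
    \E\norm{\hat X - Y}^2 \le L^2\,\bigl(\norm{x-y}^2 + 2a(x)\,\norm{x-y}\bigr) + \strong(x)^2\,.
\end{align*}
\end{lemma}
\begin{proof}
Expanding the square,
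\begin{align*}
    \E\norm{\hat X - Y}^2
    &= \E\norm{X-Y}^2 + 2\,\langle \E[\hat X - X],\, x-y\rangle \\
    &\qquad + 2\,\E\langle \hat X - X,\, (X-Y)-(x-y)\rangle + \E\norm{\hat X - X}^2\,.
\end{align*}
By assumptions 1--4 and Cauchy--Schwarz, the four terms are at most $L^2\,\norm{x-y}^2$, $2\weak(x)\,\norm{x-y}$, $2\gamma\strong(x)\,\norm{x-y}$, and $\strong(x)^2$, respectively.
\end{proof}

\section{Backward induction: proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the inductive step in \S\ref{ssec:step} and iterate it in \S\ref{ssec:together}. For $k \ge 1$, define the weights and error functions
\begin{align*}
    T_k \deq \sum_{j=0}^{k-1} L^{-j}\,, \qquad
    \Delta_k(x) \deq \frac{\strong(x)^2}{T_k} + \frac{a(x)^2}{1 + L^{-(k+1)}}\,.
\end{align*}
Thus $T_1 = 1$, and $1/T_N$ is the coefficient of $W_2^2(\mu,\nu)$ inside the bracket in~\eqref{eq:main}.

\subsection{The inductive step}\label{ssec:step}

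\begin{lemma}[Prepending a step]\label{lem:step}
Let $C \ge 4c$ and $k \ge 1$. Suppose that bounded functions $g$, $u$ and a function $R : \R^d \to [0,\infty]$ satisfy
\begin{align}\label{eq:hyp}
    g(x) \le u(y) + \frac{C}{T_k}\,\norm{x-y}^2 + R(x) \qquad \text{for all } x,y \in \R^d\,.
\end{align}
Then,
\begin{align*}
    \hat P g(x) \le \log Pe^u(y) + \frac{C}{T_{k+1}}\,\norm{x-y}^2 + \hat P R(x) + C\Delta_k(x) \qquad \text{for all } x,y \in \R^d\,.
\end{align*}
\end{lemma}
\begin{proof}
Fix $x,y$, and write $r \deq \norm{x-y}$, $a \deq a(x)$, and $\tau \deq L^{-2}\,T_k$. Let
\begin{align*}
    z \deq \frac{4x + \tau y}{4+\tau}\,, \qquad \text{so that} \qquad
    \norm{x-z} = \frac{\tau r}{4+\tau}\,, \qquad \norm{z-y} = \frac{4r}{4+\tau}\,.
\end{align*}
Take the coupling of $\hat X \sim \delta_x \hat P$ and $Z \sim \delta_z P$ given by Lemma~\ref{lem:ms} for the pair $(x,z)$. Evaluating~\eqref{eq:hyp} at $(\hat X, Z)$ and taking expectations,
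\begin{align*}
    \hat P g(x) \le Pu(z) + C\,\frac{\norm{x-z}^2 + 2a\,\norm{x-z}}{\tau} + C\,\frac{\strong(x)^2}{T_k} + \hat P R(x)\,.
\end{align*}
By~\eqref{eq:reg}, $Pu(z) \le \log Pe^u(y) + \frac C4\,\norm{z-y}^2$. It remains to bound the two distance terms. Since $L^{-1} \le 2$,
\begin{align*}
    4 + \tau \ge 1 + (1 + L^{-1} + L^{-2}\,T_k) = 1 + T_{k+2} = T_{k+1} + (1 + L^{-(k+1)})\,.
\end{align*}
Therefore,
\begin{align*}
    \frac{\norm{z-y}^2}{4} + \frac{\norm{x-z}^2 + 2a\,\norm{x-z}}{\tau}
    = \frac{r^2 + 2ar}{4+\tau}
    &\le \frac{(r+a)^2}{T_{k+1} + (1 + L^{-(k+1)})} \\
    &\le \frac{r^2}{T_{k+1}} + \frac{a^2}{1 + L^{-(k+1)}}\,,
\end{align*}
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Putting the steps together}\label{ssec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C \deq 4\,(c \vee c')$, and define $R_1 \deq b^2$ and $R_{k+1} \deq \hat P R_k + C\Delta_k$. Fix a bounded function $f$. Then~\eqref{eq:invariant} holds for $k=1$ by~\eqref{eq:cross}. It passes from $k$ to $k+1$ by Lemma~\ref{lem:step}, applied to the bounded functions $g = \hat P^k f$ and $u = \log P^k e^f$. Hence it holds for $k = N$, with
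\begin{align*}
    R_N = \hat P^{N-1}(b^2) + C \sum_{k=1}^{N-1} \hat P^{N-1-k} \Delta_k\,.
\end{align*}
Integrate~\eqref{eq:invariant} against a coupling of $\mu$ and $\nu$, apply Jensen's inequality to the logarithm, and take the infimum over couplings. This gives
\begin{align*}
    \int f\,\D(\mu \hat P^N) - \log \int e^f\,\D(\nu P^N) \le \frac{C}{T_N}\,W_2^2(\mu,\nu) + \int R_N\,\D\mu\,.
\end{align*}
The right-hand side does not depend on $f$. Also, $\norm{a}_{L^2(\mu\hat P^n)} \le 4\,(\weakb + \gamma\strongb)$ for $n < N$, by the triangle inequality and $L \ge 1/2$. So Proposition~\ref{prop:dv} yields
\begin{align}\label{eq:sums}
    \KL(\mu \hat P^N \mmid \nu P^N)
    \le C\,\Bigl[\frac{W_2^2(\mu,\nu)}{T_N} + \sum_{k=1}^{N-1} \frac{\strongb^2}{T_k} + \sum_{k=1}^{N-1} \frac{16\,(\weakb + \gamma\strongb)^2}{1 + L^{-(k+1)}}\Bigr] + \bar b^2\,.
\end{align}
The second sum is dominated by a geometric one:
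\begin{align}\label{eq:geometric}
    \sum_{k=1}^{N-1} \frac{1}{1 + L^{-(k+1)}} \le \sum_{k=0}^{N-1} (1 \wedge L)^k \le \bar N\,.
\end{align}
The first sum is dominated by a telescoping one. Indeed, $t \le 3\log(1 + t/2) \le 3\log(1+Lt)$ for $t \in [0,1]$, and $T_k + L = L\,T_{k+1}$. Taking $t = 1/T_k$,
\begin{align}\label{eq:telescope}
    \frac13 \sum_{k=1}^{N-1} \frac{1}{T_k}
    \le \sum_{k=1}^{N-1} \log \frac{L\,T_{k+1}}{T_k}
    = \log(L^{N-1}\,T_N)
    = \log \sum_{k=0}^{N-1} L^k
    \le (L-1)_+\,N + \log \bar N\,,
\end{align}
where the last step uses $L^k \le e^{(L-1)_+ N}\,(1 \wedge L)^k$ and the second inequality in~\eqref{eq:geometric}. Substituting~\eqref{eq:geometric} and~\eqref{eq:telescope} into~\eqref{eq:sums} proves~\eqref{eq:main}.
\end{proof}

\subsection{Changing the base case}\label{ssec:variants}

Cross-regularity was used only to start the induction. Starting it differently gives the two variants of the theorem that are noted in~\cite{AC24}.

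\begin{remark}[A different final kernel]
Suppose that cross-regularity is known for some kernel $\hat P_{\mathsf{last}}$ instead of $\hat P$. The same proof, with $\hat P^{k-1} \hat P_{\mathsf{last}} f$ in place of $\hat P^k f$, shows that the right-hand side of~\eqref{eq:main} bounds $\KL(\mu \hat P^{N-1} \hat P_{\mathsf{last}} \mmid \nu P^N)$. This recovers~\cite[Remark 3.3]{AC24} for this theorem.
\end{remark}

\begin{remark}[Sharper dependence on $c'$]
Let $N \ge 2$. Average~\eqref{eq:cross} over the pair $(\hat X, X)$ from the strong error assumption, and then apply~\eqref{eq:reg} to the function $\log Pe^f$. The result is
\begin{align*}
    \hat P^2 f(x) \le \log P^2 e^f(y) + c\,\norm{x-y}^2 + c'\,\strong(x)^2 + \hat P(b^2)(x)\,,
\end{align*}
which implies~\eqref{eq:hyp} with $k=1$, $C = 4c$, and $R = c'\strong^2 + \hat P(b^2)$. Apply Lemma~\ref{lem:step} for $k = 1,\dotsc,N-2$ and finish as in \S\ref{ssec:together}, using $T_N = 1 + T_{N-1}/L \le 3T_{N-1}$. This gives
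\begin{align*}
    \KL(\mu \hat P^N \mmid \nu P^N)
    \le 4c\,\Bigl[\,&\frac{3\,W_2^2(\mu,\nu)}{T_N} + 3\,\bigl((L-1)_+\,N + \log \bar N\bigr)\,\strongb^2 \\
    &\quad + 16\,\bar N\,(\weakb + \gamma \strongb)^2\Bigr] + c'\,\strongb^2 + \bar b^2\,.
\end{align*}
Thus $c'$ multiplies only a single squared strong error. In particular, the prefactor $c+c'$ can be lowered to $c + c'/\log\bar N$, as stated in~\cite[Remark B.8]{AC24}.
\end{remark}

\end{document}
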